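\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\centerline{\bf Deformation Classes of Morphisms of Klein Surfaces}

{\ }
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

{\ }

Let $K$ be a compact Klein surface with boundary which contains four disjoint handles. We find all connected components of the moduli space of morphisms onto $K$, with no restriction on the degree, the genus or the ovals of the source. The components correspond bijectively to explicit combinatorial data. This extends Natanzon's classification of real meromorphic functions to real algebraic curves of higher genus as targets, and gives a real counterpart of the theorem of Gabai and Kazez. We also classify morphisms of Klein foams with fixed seams.

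\tableofcontents

\section{Introduction}

Compact Klein surfaces are the quotients of real algebraic curves by complex conjugation \cite{AG}. Costa, Gusein-Zade and Natanzon \cite{CGN} showed that a Klein foam is governed by a canonical morphism onto a Klein surface, and that morphisms of one topological type form a connected space. The types appear there as orbits of a modular group on systems of subgroups and are not enumerated. Moreover, the type changes when critical values collide or reach the boundary. Here we ask which morphisms onto a Klein surface $K$ can be deformed into one another.

For the Riemann sphere the question goes back to L\"uroth, Clebsch and Hurwitz. Coverings of the other closed surfaces were classified by Gabai and Kazez \cite{GK1,GK2}, after work of Berstein and Edmonds \cite{BE}. If $K$ is the disk, morphisms are real meromorphic functions, and the components were found by Natanzon \cite{N1,N2}; see \cite{Sh} for a summary and \cite{CNS} for the strata of generic functions. We know of no such classification for any other $K$ with boundary.

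We give a complete answer for every $K$ with non-empty boundary which contains four disjoint \emph{handles}, that is, tori with one hole. This includes all real curves of genus $g$ with at least one and at most $g-8$ ovals.

In section \ref{s2} we attach to a morphism its \emph{passport}. It consists of an unramified covering of $K$ whose components are partly glued along their boundaries, the degrees of the morphism and of its ovals over this covering, some residues modulo $2$, and the distribution of the branch points among certain blocks. The last invariant generalizes Natanzon's extended topological type.

In section \ref{s4} we prove that two morphisms lie in one component if and only if their passports are isomorphic. We also prove that the passports which occur are exactly those satisfying three elementary conditions (Theorem \ref{main}). The same argument classifies morphisms of foams (Theorem \ref{foam}).

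The main difficulty is that a branch point can cross $\partial K$ only when neither of its sheets ends on an oval. Thus even in large genus most branch points may be confined to a small part of the source, and the rest has to be handled with a single one. The connectedness theorems of \cite{GHS,Ka,KK} require the branching to grow with the degree, so they do not suffice. In section \ref{s3} we prove what is needed for one branch point. Its last step uses \cite{GK1}. Cutting along the preimage of the real locus is Natanzon's method, and the proof of Lemma \ref{standard} is modelled on the foldings of Stallings \cite{St}.

The number four comes from our method, and we do not treat targets with fewer handles. Some assumption on $K$ is needed for the existence statement: over the disk the Riemann--Hurwitz formula imposes further inequalities.

\section{Morphisms}\label{s2}

\subsection{Normal morphisms}

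Fix a compact connected Klein surface $K$ with $\partial K\ne\emptyset$ which contains four disjoint handles. Let $S$ be a compact connected surface. The components of $\partial S$, if any, are called \emph{ovals}. A \emph{morphism} $f:S\to K$ is an orientation preserving ramified covering of the doubles $\hat f:\hat S\to\hat K$ which commutes with the involutions. It is dianalytic for a unique dianalytic structure on $S$. A \emph{deformation} is a continuous family of morphisms, and we identify morphisms which differ by a homeomorphism of the sources. The deformation classes are the connected components of the \emph{moduli space} $H(K)$ of morphisms onto $K$.

An oval is \emph{essential} if its degree over $\partial K$ is not zero. We call $f$ \emph{normal} if
\begin{itemize}
\item the critical points outside $\partial S$ are simple, and their values are distinct interior points of $K$ (we call these critical points \emph{branch points});
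\item essential ovals carry no critical points;
\item each inessential oval carries exactly two critical points, both simple, and is mapped onto a short arc.
\end{itemize}

\begin{lemma}\label{normal}
Every morphism can be deformed into a normal one.
\end{lemma}

\begin{proof}
After a small deformation the critical points of $\hat f$ are simple and have distinct values. Then only those on $\partial S$ have values in $\partial K$. They divide the ovals into arcs on which $f$ is monotone, and we measure these arcs by the length pulled back from $\partial K$. By moving a critical value along $\partial K$ we can shorten the two adjacent arcs by equal amounts, as long as both lengths stay positive.

Let $\alpha$ be a shortest arc of an oval. Unless the oval is inessential and has only two critical points, we may assume that $\alpha$ is strictly shorter than its neighbours. Make $\alpha$ very short. Near $\alpha$ the map $\hat f$ now has the form $z^3-\epsilon z$. Deforming it into $z^3+\epsilon z$ removes two critical points from $\partial S$. We repeat this as long as possible and then shorten the inessential ovals.
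\end{proof}

Let $f$ be normal. An inessential oval is a slit. Closing the slits, we obtain a morphism $S_0\to K$ without critical values on $\partial K$. The preimage of $\partial K$ in $S_0$ consists of the essential ovals and of interior circles, which we call \emph{folds}. Each slit leaves a \emph{mark} on a fold, and the marks can be moved freely along the folds.

Let $S^c$ be $S_0$ cut along the folds. Its components are called \emph{pieces}. The map $S^c\to K$ is a ramified covering of surfaces with boundary. The part $G$ of $\partial S^c$ which comes from the folds has a fixed point free involution $\iota$ over $\partial K$. The covering $S^c\to K$, the involution $\iota$ and the marks determine $f$ up to deformation.

\subsection{Passports}

Write $K=U/\Gamma$, where $U$ is the universal covering of $\hat K$. A morphism $f$ lifts to a map from the universal covering of $S$ to $U$. This map is equivariant under a homomorphism $\rho:\pi_1(S)\to\Gamma$. Put
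$$K_f=U/\rho(\pi_1(S)),$$
and let $\bar f:S\to K_f$ be the induced map. Closing the slits does not change $K_f$. Note that $\bar f$ may send ovals to the interior of $K_f$.

The components of the preimage of $\partial K$ in $K_f$ are called \emph{walls}. They cut $K_f$ into \emph{chambers}, which are ordinary coverings of $K$. Let $n_R$ be the degree of $\bar f$ over a chamber $R$, and let $N$ be the disjoint union of the chambers with $n_R>0$. This is a finite covering of $K$. Its boundary circles are called \emph{sides}. The wall of a side is a two-sided interior circle of $K_f$, a one-sided interior circle, or a component of $\partial K_f$. In the last case we call it a \emph{mirror}.

Let $f$ be normal. Then $\bar f$ induces a covering $S^c\to N$, and we record the following data.
\begin{itemize}
\item For a side $L\subset\partial R$, the partition $\lambda_L$ lists the degrees of the essential ovals covering $L$. Put $s_L=n_R-|\lambda_L|$, where $|\lambda_L|$ is the sum of the parts. This is the degree of $G$ over $L$.
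\item The involution $\iota$ covers an involution $\kappa$ of the union of the sides with $s_L>0$. It exchanges the sides of a two-sided wall, acts freely on the side of a one-sided wall, and is the identity on the side of a mirror. The walls of these sides are called \emph{inner}. The degree $t_W$ of the folds over a wall $W$ equals $s_L/2$ for a mirror and $s_L$ otherwise.
\item For an inner wall $W$, the number of marks over $W$ is $z_W$.
\item For an inner mirror $W$, the number of one-sided folds over $W$, taken modulo $2$, is $\varepsilon_W$.
\item Join two chambers if they meet along a wall with $t_W\ge2$, and call the resulting connected sets of chambers \emph{blocks}. The number of branch points over a block $B$ is $b_B$.
\end{itemize}
The collection
$$(N\to K,\ \kappa,\ n_R,\ \lambda_L,\ z_W,\ \varepsilon_W,\ b_B)$$
is the \emph{passport} of $f$. Two passports are \emph{isomorphic} if an isomorphism of the coverings $N\to K$ takes one to the other. One has
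$$d=\deg f=\sum_R n_R\deg(R\to K),\qquad \chi(S)=d\chi(K)-\sum_B b_B-\sum_W z_W .$$

Consider now an arbitrary collection of this form, with integers $n_R\ge1$, $s_L\ge0$, $z_W\ge0$, $b_B\ge0$. Its inner walls, mirrors and blocks are defined by $\kappa$ and the numbers $s_L$. We call it \emph{admissible} if
\begin{itemize}
\item[(A1)] $\kappa$ is an involution over $\partial K$, $s_{\kappa L}=s_L$, the number $s_L$ is even for mirrors, and $N/\kappa$ is connected;
\item[(A2)] $b_B=0$ if and only if $B$ is a single chamber with $n_R=1$;
\item[(A3)] for every block $B$
$$b_B\equiv\sum_{L}\sum_{i\in\lambda_L}(i-1)+\sum_W\varepsilon_W \pmod 2,$$
where $L$ runs over the sides and $W$ over the inner mirrors of $B$.
\end{itemize}

\begin{lemma}\label{invariance}
Normal morphisms in one deformation class have isomorphic passports. All the data except the numbers $b_B$ depend only on the equivariant homotopy class of $\hat f$.
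\end{lemma}

\begin{proof}
The homotopy class determines $K_f$, the numbers $n_R$, and the wall and the degree of each oval. If a wall is two-sided, an orientation of its neighbourhood orients $S$ near the ovals over it. The degree of such an oval then has a sign, which tells its side. Thus $N$, $n_R$, $\lambda_L$, $\kappa$, $t_W$ and $z_W$ make sense for all morphisms and are homotopy invariants.

Let $W$ be an inner mirror. Counting crossings with the lines over $W$ in $U$ defines a homomorphism $\rho(\pi_1(S))\to\mathbb Z/2$. It gives a cohomology class $\xi$ on the closed surface obtained by capping the ovals of $S$. For normal $f$ this class is dual to the folds over $W$. Hence $\varepsilon_W$ is the value of $\xi\cup w_1$ on the fundamental class.

It remains to consider $b_B$. Give a critical point of local degree $m$ the weight $m-1$ if it is interior, and $(m-1)/2$ if it lies on $\partial S$. During a deformation critical points move continuously, and the total weight is conserved when they merge or split. Let $W$ be a wall between chambers $R$ and $R'$ which do not belong to one block, so that $t_W\le1$. Over a generic point of $W$, let $e$ be the number of interior points of $S$. Let $p_O$ and $p'_O$ be the numbers of points of an oval $O$ near which $S$ covers $R$ and $R'$ respectively. Then $p_O-p'_O$ is the signed degree of $O$, and $n_R=e+\sum p_O$. Therefore
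$$e+\sum_O\min(p_O,p'_O)=t_W\le1 .$$
So all critical points over $W$ lie on $\partial S$ and have $m\le3$.

A point with $m=2$ stays on its oval under a small deformation. Near a point with $m=3$ we have $e=1$. Hence its oval is essential, say on the side of $R$, and a neighbourhood of the point covers $R'$ only once. The critical points into which it can split therefore lie on this oval or over $R$.

For each such wall, assign the critical points of an essential oval to the block of its side, and ignore those of inessential ovals. Assign every other critical point to the block over which it lies. We have shown that the total weight of a block is constant under deformations. For a normal morphism it differs from $b_B$ by a sum of numbers $z_W$, which is also constant.
\end{proof}

\section{Simple coverings}\label{s3}

\subsection{Coverings with fixed boundary}\label{s31}

In this section $\Sigma$ is a compact connected surface with non-empty boundary. A \emph{simple covering} $P\to\Sigma$ is a ramified covering of degree $n$ whose branch points are simple and have distinct interior values. We fix the covering of $\partial\Sigma$. Two simple coverings are \emph{equivalent} if, by moving branch values in the interior of $\Sigma$, one can make them isomorphic by an isomorphism identical over $\partial\Sigma$. Recall that a primitive permutation group containing a transposition is the symmetric group $S_n$.

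The \emph{parity} of a covering of a union of circles is the sum of the parities of its monodromy permutations.

\begin{lemma}\label{existence}
The number $b$ of branch points of a simple covering is congruent modulo $2$ to the parity of its boundary. Conversely, let a covering of $\partial\Sigma$ and a number $b\ge0$ of the same parity be given, with $b=0$ if $n=1$. If $\Sigma$ contains a handle, the covering extends to a simple covering with $b$ branch points. If $\Sigma$ contains two disjoint handles, the extension can be chosen with monodromy group $S_n$.
\end{lemma}

\begin{proof}
The product of the loops around the holes and the branch values is a product of commutators and squares. This gives the congruence. For the converse, choose the monodromy of all standard generators outside one handle, assigning generators of $S_n$ to the second handle if there is one. It remains to write an even permutation as a commutator, which is always possible \cite{O}.
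\end{proof}

A simple arc from a branch value $v$ has two lifts starting at the branch point. We say that the arc \emph{joins} their ends. If $v$ is moved along the arc, the remaining part of the arc continues to join the same two points. When $v$ crosses a curve, the monodromy along the curve is multiplied by the transposition of the joined sheets.

We shall also use the following \emph{twisting}. Let an annulus contain exactly one branch value $v$. The ramified component of its preimage is a pair of pants, with boundary circles of degrees $r$, $s$ and $r+s$. Carrying $v$ around the annulus $k$ times amounts to cutting $P$ along each of these circles and regluing with a shift by $\pm k$ sheets. Take for $k$ the least common multiple of two of the degrees. It follows that regluing along the third circle by any multiple of $\gcd(r,s)$ gives an equivalent covering.

\subsection{One branch value}

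In this subsection $P\to\Sigma$ has monodromy group $S_n$ and exactly one branch value $v$. Let $a\subset\Sigma$ be a two-sided non-separating simple closed curve.

\begin{lemma}\label{cycle}
There is an equivalent covering in which the preimage of $a$ is connected.
\end{lemma}

\begin{proof}
Among the equivalent coverings with $v\notin a$, choose one in which a component $c$ of the preimage of $a$ has the greatest possible degree. The \emph{hitting time} of a path in $P$ is the first time at which it meets $c$, or $\infty$ if it never does. We consider only paths whose projections meet $a$ finitely many times.

We claim that, for a path $\gamma$ which starts at $v$ and does not return to it, the two lifts from the branch point have equal hitting times. Call $\gamma$ \emph{bad} otherwise. A bad path may be assumed to be in general position. Move $v$ along it. We check that the path which remains to be traversed can be kept bad.

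Suppose that $v$ reaches a double point of this path. If the part of the path after its second passage through the point is bad, continue with this part. If not, its two lifts from the branch point have equal hitting times. The passage of $v$ through the double point only exchanges these two tails among the lifts of the whole path. So it changes no hitting time.

Suppose that $v$ reaches $a$. The two lifts cannot both meet $c$ here, since the path is bad. If neither does, $v$ crosses $a$ and $c$ is not affected.

One of the two hitting times is finite. Hence $v$ eventually reaches $a$ with exactly one sheet on $c$. This crossing merges $c$ with another component, contrary to the choice of $c$. The claim is proved.

Call two points of $P\setminus c$ in an unramified fibre \emph{congruent} if the lifts from these points of every path in $\Sigma\setminus v$ have equal hitting times. Transport along a path in $P\setminus c$ carries the congruence class of its origin bijectively to the class of its end. The surface $P\setminus c$ is connected. Indeed, the number of sheets of a component of it is constant over the connected surface $\Sigma\setminus a$, so it cannot jump along $a$. Hence all classes have the same size $m$, and $m\ge2$ by the claim.

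A point congruent to a point near $c$ is itself near $c$. So on each side of $c$ the $\deg c$ adjacent sheets are divided into classes of size $m$, invariantly under a cyclic permutation. There is only one such partition. Thus the classes match across $c$ and are permuted by the whole monodromy group. Since this group is primitive, $n=m\le\deg c$.
\end{proof}

\begin{lemma}\label{token}
There is an equivalent covering in which $v$ lies in an annulus around $a$ whose boundary curves have monodromies of cycle types $(n)$ and $(1,n-1)$.
\end{lemma}

\begin{proof}
Consider equivalent coverings together with annuli $A\ni v$, with core isotopic to $a$, such that the monodromy $\beta$ along one boundary curve $a^+$ is an $n$-cycle. They exist by Lemma \ref{cycle}. The other curve $a^-$ is covered by two circles $c_1,c_2$ of degrees $p\le q$, where $p+q=n$. Choose the covering and $A$ so that $p$ is minimal. It suffices to show that $p=1$.

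Fix points $z^\pm\in a^\pm$. Identify the fibre over $z^+$ with $\mathbb Z/n$ so that $\beta(t)=t+1$. Let $\alpha$ be the monodromy along $a^-$, and $C_1,C_2$ its orbits in the fibre over $z^-$. Simple arcs in $A$ from $v$ to $z^+$ join all the pairs $\{t,t+p\}$. Those to $z^-$ join all the pairs $\{\alpha^kx_1,\alpha^kx_2\}$, for some $x_1\in C_1$, $x_2\in C_2$.

Let $\eta$ be a simple arc from $z^+$ to $z^-$ outside $A$. We also write $\eta$ for the transport along it. Suppose that $\eta(t)\in C_2$ and $\eta(t+p)=\alpha^e\eta(t)$. Move $v$ along an arc joining $t$ and $t+p$, and then along $\eta$ until it is close to $a^-$. Twist there and return by the same route. The route does not meet $a^-$, so the net effect is to reglue $P$ along $c_2$, and the shift can be any multiple of $\gcd(e,q)$. This remains possible after any previous regluing along $c_2$.

Let $\delta$ be the greatest common divisor of $p$, $q$ and all such $e$, for all $\eta$ and $t$. Using also the twisting in $A$, we can reglue along $c_2$ by any multiple of $\delta$. Give $\alpha^kx_1$ and $\alpha^kx_2$ the \emph{colour} $k\bmod\delta$. Each colour occurs $p/\delta$ times in $C_1$ and $q/\delta$ times in $C_2$.

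Now fix $\eta$ and use it to regard $C_1$, $C_2$ and the colours as defined on $\mathbb Z/n$. Then:
\begin{itemize}
\item[(i)] if $t$ and $t+p$ lie in $C_2$, they have the same colour;
\item[(ii)] points $x\in C_1$ and $y\in C_2$ of the same colour are at cyclic distance at least $p$.
\end{itemize}
Statement (i) follows from the definition of $\delta$. For (ii), reglue along $c_2$ so that an arc in $A$ joins $x$ and $y$. Move $v$ along this arc and back along $\eta$ until it is close to $a^+$. The monodromy along $a^+$ is still $\beta$, and $v$ lies in a new annulus bounded by $a^+$. So (ii) follows from the minimality of $p$.

Call a maximal sequence $t,t+p,t+2p,\dots$ in $C_2$ a \emph{run}. By (i) a run has one colour. Let $x\in C_1$ have this colour. By (ii) the run lies in the interval $[x+p,\,x+q]$, and a step of length $p$ cannot jump over the complement of this interval. Hence the run has at most $q/p$ terms. So each colour has at least $p/\delta$ runs, and there are at least $p$ runs in all. On the other hand, each run is followed by its own point of $C_1$, so there are at most $p$ runs.

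Thus equality holds throughout. Every run of the colour of $x$ has exactly $q/p$ terms, so it is $x+p,x+2p,\dots,x+q$. Therefore $\delta=p$, and the colour classes are the orbits of $\beta^p$.

We have shown that every arc $\eta$ carries the orbits of $\beta^p$ to the colour classes. Transport across $A\setminus v$ does the same, by the definition of the colours. The loops formed from these arcs, together with $a^\pm$, generate $\pi_1(\Sigma\setminus v)$. So the monodromy group permutes the $p$ orbits of $\beta^p$. Since it is primitive and $p<n$, we get $p=1$.
\end{proof}

\begin{lemma}\label{link}
Let $\Sigma$ contain three disjoint handles, and let $x\ne y$ be points over $z\in\partial\Sigma$. There is an equivalent covering in which $v$ lies in a small half-disk at $z$ and joins $x$ and $y$ there, while the monodromy group over the complement of the half-disk is doubly transitive.
\end{lemma}

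\begin{proof}
A group containing elements of types $(n)$ and $(1,n-1)$ is doubly transitive. Take non-separating curves $a_1,a_2,a_3$ in the three handles. By Lemma \ref{token} we may assume that $a_3$ has monodromy of type $(1,n-1)$ and a parallel curve has type $(n)$. The covering of $\Sigma$ cut along $a_3$ then has monodromy group $S_n$. Applying Lemma \ref{cycle} to it, we give $a_2$ the type $(n)$. Cut along $a_2$ as well; the monodromy group is again $S_n$. By Lemma \ref{token} we put $v$ into an annulus $A$ bounded by $a_1$, of type $(n)$, and by a curve $a_1^-$ of type $(1,n-1)$.

Fix a point of $a_1^-$. Simple arcs in $A$ from $v$ to this point join the fixed sheet $u$ with any other sheet. Prolong them by a simple arc to $z$ which avoids $A$ and $a_3$ and crosses $a_2$ once. Applying a power of the Dehn twist along $a_2$ to the prolongation, we make it carry $u$ to $x$. Then choose the arc in $A$ so that the other sheet arrives at $y$, and move $v$ along the whole arc. The monodromies along $a_1$ and $a_3$ do not change, which gives the last assertion.
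\end{proof}

\subsection{Connectedness}

We use the following theorem of Gabai and Kazez \cite{GK1}; see \cite[\S1]{Bu} for this formulation. \emph{Over a closed orientable surface, any two connected simple coverings with the same degree and the same positive number of branch points, which do not factor through a non-trivial unramified covering, are connected by a motion of the branch values.}

\begin{theorem}\label{relative}
Let $\Sigma$ contain four disjoint handles. Two simple coverings of $\Sigma$ with monodromy group $S_n$, the same boundary and the same number $b\ge1$ of branch points are equivalent.
\end{theorem}

\begin{proof}
Move the branch values to the same positions and remove small disks around all but one of them. Identifying the coverings of the new boundary circles in any way, we reduce to $b=1$.

Let $\Sigma_1$ be an orientable surface of genus $3$ with one hole, lying in the interior of $\Sigma$ and containing three of the handles. Let $\Sigma_2$ be its complement, which contains the fourth. Choose disjoint arcs in $\Sigma_2$, with ends on $\partial\Sigma$, which cut $\Sigma$ into a surface $\Sigma'$ consisting of $\Sigma_1$ and a collar. As in the proof of Lemma \ref{link}, we may assume that two curves in $\Sigma_1$ have types $(n)$ and $(1,n-1)$. Then the covering of $\Sigma'$ has monodromy group $S_n$.

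By Lemma \ref{link}, applied to $\Sigma'$, we can push $v$ across any of the arcs with any transposition, and the monodromy group over $\Sigma'$ remains $S_n$. So we can make the transport along the arcs arbitrary. In other words, the covering of $\Sigma_2$ can be made any unramified extension of the given covering of $\partial\Sigma$. By Lemma \ref{existence} there is an extension whose monodromy along $\partial\Sigma_1$ is a transposition $h$. We may therefore assume that $\Sigma=\Sigma_1$, with boundary monodromy $h$.

The centralizer of $h$ is generated by $h$ and the transpositions disjoint from it. Let $\tau$ be one of these generators. By Lemma \ref{link} bring $v$ into a collar of $\partial\Sigma$ so that it joins the two points exchanged by $\tau$. Carry it once around the collar and return. This changes the identification of the boundary by $\tau$ and changes nothing else. Hence it is enough to prove the theorem with arbitrary isomorphisms allowed over $\partial\Sigma$.

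Attach a disk with one more branch value $w$, obtaining a closed surface $F$ of genus $3$. Let $X$ be the set of isomorphism classes of simple coverings of $F$ with branch values $v,w$ and monodromy group $S_n$. By the theorem of Gabai and Kazez, the braid group of two points of $F$ is transitive on $X$.

Let $H$ be the kernel of an epimorphism $\pi_1(F)\to\mathbb Z/(n-1)$. Glue the corresponding cyclic covering crosswise to a copy of $F$ along a short segment $vw$. This gives an element of $X$. It is fixed by the half-twist along the segment, so the pure braid group is also transitive on $X$. It is fixed as well by carrying the segment around any loop from $H$.

The loops of $v$ form a normal subgroup $\pi_1(F\setminus w)$ of the pure braid group, with quotient $\pi_1(F)$. This quotient permutes the orbits of $\pi_1(F\setminus w)$ transitively. Each $H$ fixes one orbit and is normal, so it fixes all of them. The subgroups $H$ generate $\pi_1(F)$. Hence there is only one orbit.
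\end{proof}

\section{Moduli spaces}\label{s4}

\subsection{Transfer of branch points}\label{s41}

Let $f$ be normal. A \emph{frame} of $f$ is a factorization $S^c\to M\to K$ in which $M\to K$ is an unramified covering, and each piece $P$ covers its own component $M_P$ of $M$, with some degree $m_P$ and with monodromy group $S_{m_P}$. Each $M_P$ contains four disjoint handles, so section \ref{s3} applies to $P\to M_P$.

Points with the same image in $M$ are called \emph{mates}. A \emph{gate} is a pair of distinct mates $x,y\in G$ with $y\ne\iota x$. It is \emph{open} if $\iota x$ and $\iota y$ are also mates. An open gate connects the pieces containing $x$ and $\iota x$. Gates can be slid along the boundary, so we may use them over any points of $\partial K$ that we wish. A frame is \emph{active} if every piece with $m_P\ge2$ is connected by a chain of open gates with a piece containing a branch point.

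Active frames exist. In the monodromy group of $P\to K$, take the normal subgroup generated by the transpositions of the branch points. It is the product of the symmetric groups of its orbits. The orbits define a covering $M_P$, which we call the \emph{natural quotient} of $P$. For these quotients every piece with $m_P\ge2$ itself contains a branch point.

Let a piece $P$ contain a branch point and a gate $x,y$ over $z\in\partial K$. Cut $\partial P$ at $x$ and $y$ and reglue it crosswise. Let $E\to M_P$ be any simple covering with this new boundary, with one branch point fewer than $P$, and with monodromy group $S_{m_P}$. Such coverings exist by Lemma \ref{existence}. By Theorem \ref{relative} we can deform $P$, keeping its boundary fixed, into $E$ with one added branch point which lies next to the gate and joins $x$ and $y$.

Now move the value of this point across $\partial K$ in $\hat K$, and its conjugate in the opposite direction. The four sheets $x,y,\iota x,\iota y$ of $\hat S$ are distinct, so this is a deformation of morphisms. As a result $P$ is replaced by $E$, and a new branch point joins $\iota x$ and $\iota y$. The covering $G\to\partial K$ is reglued over $z$ by the permutation $(x\,y)(\iota x\,\iota y)$.

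We call this deformation a \emph{transfer}, and $E$ its \emph{remainder}. It does not move the essential ovals. After a transfer through an open gate, $M$ is still a frame, the same pieces are connected by open gates, and an active frame stays active.

For gates which are not open we need a suitable remainder.

\begin{lemma}\label{remainder}
Let $M\to K$ be a connected finite unramified covering. Let a covering of $\partial M$ of degree $m\ge2$ and of even parity be given. Let $x,y$ be points of it over $z\in\partial K$ with different images in $M$. Then there is an unramified extension $E\to M$ with monodromy group $S_m$ and with the following property: every $\pi_1(K,z)$-invariant equivalence relation on the fibre of $E\to K$ which identifies $x$ and $y$ identifies all mates.
\end{lemma}

\begin{proof}
Since the monodromy group will be $S_m$, it suffices to identify one pair of distinct mates. Take non-separating curves $a_1,a_2$ in the first two handles of $K$. Connect $z$ to each of them by a simple arc which avoids the other three handles and arrives on the side we call positive. Let $a$ be one of the two curves. The lifts of its arc from the images of $x$ and $y$ in $M$ end on components $\ell_x$ and $\ell_y$ of the preimage of $a$.

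We claim that, for $a=a_1$ or $a=a_2$, the surface $M$ cut along $\ell_x$, $\ell_y$ and the two lifted arcs is connected. The number of sheets of a component of the cut surface is constant over the complement of $a$ and its arc, so it cannot jump along $a$. If $\ell_x=\ell_y$, it follows that every component adjacent to the positive side of $\ell_x$ is adjacent to its negative side. This proves the claim in that case.

If $\ell_x\ne\ell_y$, each lifted arc leads to a new boundary circle, so the claim holds unless $\ell_x\cup\ell_y$ separates $M$. Suppose that this happens for $a_1$. By the same count of sheets, the positive sides of $\ell_x$ and $\ell_y$ lie in different parts. So the images of $x$ and $y$ lie in different components of the preimage of $K\setminus a_1$. The two lifts of $a_2$ lie in these components, and neither separates its component. Thus the claim holds for $a_2$.

By Lemma \ref{existence} we can now prescribe $E$ arbitrarily over $\ell_x$, $\ell_y$ and the lifted arcs. Indeed, the cut surface contains two disjoint handles. The parity along its boundary is even, because each cut is traversed twice. We regard $a$ as an element of $\pi_1(K,z)$ and distinguish two cases.

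Let $\ell_x\ne\ell_y$, and let $e$ be the least common multiple of their degrees $d_x,d_y$. We may assume that $e/d_x$ is odd. Let the monodromy be trivial along $\ell_y$, and a transposition moving $x$ along $\ell_x$. Then $a^e$ fixes $y$ and takes $x$ to a different mate. This mate is therefore identified with $x$.

Let $\ell_x=\ell_y$ have degree $r$. Let the monodromy along it be a transposition, and attach $x$ and $y$ to the resulting circle of degree $2r$ over $a$. Then $y=a^ex$. The residue of $e$ modulo $r$ is given, and we are free to choose between $e$ and $e+r$. For one of these choices $\gcd(e,2r)$ divides $r$. Then $x$ is identified with its mate $a^rx\ne x$.
\end{proof}

\subsection{Standard morphisms}

\begin{lemma}\label{core}
If all gates of an active frame are open, then this frame is the factorization $S^c\to N\to K$.
\end{lemma}

\begin{proof}
The involution $\iota$ takes mates to mates. So it descends to an involution of the image of $G$ in $\partial M$, which we extend by the identity to the rest of $\partial M$. Gluing $M$ by this involution, we obtain a Klein surface $U/\Gamma'$ with $\Gamma'\subset\Gamma$, to which the map $S_0\to K$ lifts. Hence $\Gamma'$ contains $\rho(\pi_1(S))$, after conjugation, and the lift factors through $K_f$. So points with the same image in $N$ are mates.

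Conversely, the two sheets at a branch point have the same image in $N$. If one pair of distinct mates in a piece has this property, then all pairs do, since the monodromy group is symmetric. The property passes through an open gate, because $\iota$ covers $\kappa$. As the frame is active, it holds in all pieces.
\end{proof}

We call a normal morphism \emph{standard} if $S^c\to N\to K$ is an active frame. Then there is one piece over each chamber, all gates are open, and gates exist exactly over the walls with $t_W\ge2$.

\begin{lemma}\label{standard}
Every normal morphism can be deformed into a standard one without moving its essential ovals.
\end{lemma}

\begin{proof}
Consider all normal morphisms obtained by such deformations, with all their active frames. Choose a pair with the least number of pieces, and among these one with the least degree of $M\to K$. By Lemma \ref{core} it suffices to show that every gate is open.

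Suppose that a gate $x,y$ in a piece $P$ is not open, and let $Q$ be the piece containing $\iota x$. Bring a branch point to $P$ through open gates and transfer it through $x,y$. If $\iota y\notin Q$, this unites two pieces, contrary to our choice. So $\iota y\in Q$.

We now perform these transfers more carefully. If $m_Q\ge2$, first bring a branch point to $Q$. Then bring a branch point to $P$ along a shortest chain of open gates, and transfer it through $x,y$. This point leaves $Q$ at most once, namely at its first step. If it leaves no branch point behind in $Q$, choose the remainder at that step by Lemma \ref{remainder}, applied to $\iota x$ and $\iota y$.

At the end $Q$ has a branch point joining $\iota x$ and $\iota y$, so its natural quotient identifies them. This quotient also identifies all the former mates in $Q$. This is clear if $m_Q=1$. If $Q$ has another branch point, that point joins two mates, which is enough. In the remaining case it follows from Lemma \ref{remainder}.

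Replace $M_Q$ by the natural quotient. We get a frame of smaller degree. All open gates remain open, and the gate $x,y$ has become open and connects $P$ with $Q$, which contains a branch point. So the new frame is active. This is a contradiction.
\end{proof}

\subsection{Moduli of morphisms}

\begin{theorem}\label{main}
Let $K$ be a compact connected Klein surface with non-empty boundary which contains four disjoint handles. The passport defines a bijection between the connected components of $H(K)$ and the isomorphism classes of admissible collections.
\end{theorem}

\begin{proof}
The passport of a component is well defined by Lemmas \ref{normal} and \ref{invariance}. By Lemma \ref{standard} it is enough to consider standard morphisms.

\emph{Passports are admissible.} Condition (A1) is clear, and (A2) holds because the frame is active. For (A3), apply the congruence of Lemma \ref{existence} to the chambers of $B$ and add. The part $G$ of the boundary contributes as follows. Its parities over the two sides of a two-sided wall are equal, and they vanish if $t_W=1$. Over the side of a one-sided wall its monodromy is a square. Over a mirror, a two-sided fold gives two cycles of equal length and a one-sided fold gives one cycle of even length, so the parity is $\varepsilon_W$. This proves (A3).

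\emph{Admissible collections are passports.} Choose a covering of $\partial N$, consisting of ovals of degrees $\lambda_L$ and of a part $G$ with a free involution over $\kappa$, so that the parity of $G$ over each mirror is $\varepsilon_W$. Over a two-sided wall with $t_W\ge2$ we may change the parity on both sides at once. In each block $B$ fix a chamber $R_B$. Using a spanning tree of $B$, we make the parity even on the boundaries of all its other chambers. By (A3) the parity on $\partial R_B$ is then that of $b_B$.

By Lemma \ref{existence} extend the covering over each chamber with symmetric monodromy group, putting all $b_B$ branch points over $R_B$. Glue by the involution and make $z_W$ slits over each inner wall. The resulting surface is connected by (A1). For this morphism $N$ is a frame all of whose gates are open, and it is active by (A2). By Lemma \ref{core} the passport is the given collection.

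\emph{The passport determines the component.} Let $f$ and $g$ be standard morphisms with the same passport. We treat the blocks one at a time. Over a chamber with $n_R=1$ there is nothing to do, so let $b_B\ge1$.

A transfer just before a mark, followed by the inverse transfer just after it, moves the mark to any other sheet of the folds over its wall. So we may assume that, for each of $f$ and $g$, the marks over a wall $W$ lie on one sheet, close to a base point of $W$. Next, bring all branch points of $B$ to $R_B$.

For each inner wall of $B$ identify the fibres of the folds of $f$ and $g$ over the base point, matching the marked sheets. For a mirror we identify the fibres of $G$, compatibly with $\iota$. If $t_W=1$, the monodromies of $f$ and $g$ along $W$ now agree; for a mirror this holds because both have parity $\varepsilon_W$.

Let $t_W\ge2$. If $W$ is not a mirror, the two monodromies differ by a product of transpositions. If $W$ is a mirror, they differ by an even permutation commuting with $\iota$, and hence by a product of permutations $(x\,y)(\iota x\,\iota y)$ with $y\ne\iota x$. Each factor can be realized by one transfer through $W$, in either direction. Let $k_W$ be the number of factors. Inserting a factor twice if necessary, we may assume that $k_W>0$.

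Form a graph whose vertices are the chambers of $B$, with $k_W$ edges for each wall with $t_W\ge2$. Mirrors and one-sided walls give loops. This graph is connected. The morphisms $f$ and $g$ have equally many branch points over each chamber, so their parities on its boundary agree. By the computation of parities above, every vertex has even valence. Send one branch point of $f$ along an Euler circuit from $R_B$, realizing the factors one after another.

After this the boundaries $\partial S^c$ of $f$ and $g$ can be identified over $\partial N$, together with the involutions and the marks. Any identification of the essential ovals over $\partial N$ may be used. The numbers of branch points over each chamber still agree.

Finally, in both morphisms send a branch point along the same walk through all chambers of $B$, using the same gates and the same remainders. The two coverings of a chamber coincide from the moment the point first leaves it. Over the last chamber of the walk we apply Theorem \ref{relative}. When this has been done for all blocks, $f$ and $g$ are isomorphic.
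\end{proof}

Lemma \ref{invariance} and the formula for $\chi(S)$ now give a real form of the theorem of Gabai and Kazez.

\begin{corollary}
Two morphisms $S\to K$ whose doubles are equivariantly homotopic lie in one component if their numbers $b_B$ agree. This condition holds automatically when at most one block has $n_R\ge2$.
\end{corollary}

In the complex case, surjectivity on fundamental groups leaves a single component for each degree and genus. In the real case the mirrors give further invariants.

\begin{corollary}
Let $K$ have $k$ boundary circles. Fix $d\ge2$ and $b\ge1$. For each boundary circle $C$ fix the number of inessential ovals over $C$ and the degrees $\lambda_C$ of the essential ones, with $d-|\lambda_C|$ positive and even. The normal morphisms of degree $d$ with $b$ branch points, with these ovals and with surjective $\rho$ lie in exactly $2^{k-1}$ components.
\end{corollary}

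\begin{proof}
Here $N=K$ and all walls are inner mirrors. The only remaining data are the $k$ residues $\varepsilon_W$, and (A3) fixes their sum.
\end{proof}

\subsection{Moduli of Klein foams}

A foam $\Omega=(S,\Delta,\varphi)$ consists of a surface $S$, whose components are called patches, a graph $\Delta$, and a gluing map $\varphi:\partial S\to\Delta$ \cite{CGN}. A morphism $\Omega\to K$ is given by morphisms of the patches whose restrictions to $\partial S$ factor through $\varphi$. We call it \emph{regular} if it has no critical points on $\partial S$. The boundary of each patch then has a distinguished lift to the boundary of its covering $N$.

\begin{theorem}\label{foam}
Let $K$ be as in Theorem \ref{main}. Let $\Omega=(S,\Delta,\varphi)$ and $\Omega'=(S',\Delta,\varphi)$ be Klein foams with $\partial S=\partial S'$. Let $f:\Omega\to K$ and $f':\Omega'\to K$ be regular morphisms which agree on $\Delta$. The following are equivalent:
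\begin{itemize}
\item $(\Omega,f)$ can be deformed into $(\Omega',f')$ through regular morphisms, keeping $\varphi$ and the map $\Delta\to\partial K$ fixed;
\item the patches can be paired so that corresponding patches have the same boundary, and their passports are related by an isomorphism commuting with the lifts of this boundary.
\end{itemize}
\end{theorem}

\begin{proof}
Such a deformation preserves the passports and the lifts of the boundaries. Conversely, a regular morphism is made normal by a small deformation away from $\partial S$, and all its ovals are essential. The deformations in Lemma \ref{standard} and Theorem \ref{main} do not move these ovals. The last part of the proof of Theorem \ref{main} allows any identification of the ovals over $\partial N$, so we may use the given one. Hence the deformations of the patches fit together into a deformation of the foam.
\end{proof}

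\end{document}
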